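\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\g}{\mathrm g}
\newcommand{\h}{\mathrm h}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\ess}{\mathfrak d}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\tl}{\operatorname{tl}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{\sc Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{\sc Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A continuum of solutions to the noncompact Yamabe problem]{A continuum of solutions to the Yamabe problem on noncompact products}
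\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M,\g)$ be a closed manifold with constant positive scalar curvature. We prove that if $(N,\h)$ is any noncompact manifold of bounded geometry and $\lambda$ is large, then the conformal class of $\g\oplus\lambda\,\h$ contains infinitely many pairwise nonhomothetic complete metrics with constant positive scalar curvature. If the isometry group of $N$ is cocompact, then it contains a continuum of them. This applies to the universal covering of every closed manifold with infinite fundamental group, whether or not that group has finite quotients.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{solution to the Yamabe problem} on a Riemannian manifold we mean a complete conformal metric with constant scalar curvature. On a noncompact manifold there may be none \cite{jin}, and there may be many. Bettiol and Piccione \cite[Thm.~1.3]{bp} considered closed manifolds $(M,\g)$ and $(\Sigma,\h)$ with constant scalar curvature, $\scal_\g>0$, such that $\pi_1(\Sigma)$ has infinite profinite completion. They found infinitely many periodic solutions on $(M\times\widetilde\Sigma,\g\oplus\lambda\,\widetilde\h)$ as soon as $\lambda$ is large enough for this product to have positive scalar curvature. Andrade, Case, Piccione, and Wei \cite{acpw1,acpw2} then showed that infinitely many of these are pairwise nonhomothetic. Their result holds on the universal covering of any closed manifold with positive Yamabe constant whose fundamental group has infinite profinite completion.

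All of these solutions are lifts of Yamabe minimizers from a tower of finite coverings. The method therefore produces countably many homothety classes, and it needs such a tower to exist. In this paper we construct solutions directly on the noncompact manifold, which removes both limitations.

All manifolds are smooth, connected, and without boundary. A complete manifold $(N,\h)$ has \emph{bounded geometry} if
\[
\mathcal K(\h):=\max\big\{\sup|\sec_\h|,\ \inj(N,\h)^{-2}\big\}<\infty.
\]
Our first main result is the following:

\begin{mainthm}\label{thm:A}
For all $m\geq2$ and $d\geq1$ there is a constant $C(m,d)$ with the following property. Let $(M^m,\g)$ be a closed manifold with constant positive scalar curvature, and let $(N^d,\h)$ be a noncompact manifold whose isometry group acts cocompactly. If $\lambda>0$ satisfies
\begin{equation}\label{eq:lambda}
\lambda\,\scal_\g\geq C(m,d)\,\mathcal K(\h),
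\end{equation}
then there are $2^{\aleph_0}$ pairwise nonhomothetic solutions to the Yamabe problem on $(M\times N,\g\oplus\lambda\,\h)$ with positive scalar curvature.
\end{mainthm}

No larger cardinality is possible. Theorem~\ref{thm:A} applies to every noncompact homogeneous space, including those without compact quotients, and to every infinite regular covering of a closed manifold. In particular:

\begin{maincor}\label{cor:B}
Let $(M,\g)$ be as above, and let $(\Sigma,\h)$ be any closed Riemannian manifold with infinite fundamental group. There exists $\lambda_0$ such that, for all $\lambda>\lambda_0$, the Yamabe problem on $(M\times\widetilde\Sigma,\g\oplus\lambda\,\widetilde\h)$ has $2^{\aleph_0}$ pairwise nonhomothetic solutions with positive scalar curvature.
\end{maincor}

For example, $\Sigma$ may be a closed $4$-manifold whose fundamental group is the Higman group, so that $\Sigma$ has no nontrivial finite coverings. Uncountable families were previously known in special geometries, such as the cylinder \cite{schoen} and complements of round subspheres \cite{bps,ms}.

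To obtain infinitely many solutions, no symmetry is needed at all:

\begin{mainthm}\label{thm:C}
Let $(M,\g)$ be as above, and let $(N,\h)$ be any complete noncompact manifold of bounded geometry. If $\lambda>0$ satisfies \eqref{eq:lambda}, then there are infinitely many pairwise nonhomothetic solutions to the Yamabe problem on $(M\times N,\g\oplus\lambda\,\h)$ with positive scalar curvature.
\end{mainthm}

Since $\scal_\h$ need not be constant, the product metric is in general not a solution. To our knowledge, even the existence of one solution is new in this generality. All solutions in this paper are bi-Lipschitz to the product metric.

We point out what these results do not give. Our solutions are not claimed to be periodic, see Remark~\ref{rem:aperiodic}. Moreover, \eqref{eq:lambda} is more restrictive than the condition in \cite{bp,acpw1,acpw2}, which only asks for positive scalar curvature. We do not know whether Theorem~\ref{thm:A} holds in that whole range, or whether there is always a continuum of solutions in Theorem~\ref{thm:C}. For the symmetric spaces treated in \cite[Thm.~1.1]{bp}, the whole range can be reached by an elementary argument:

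\begin{mainthm}\label{thm:D}
Let $(M,\g)$ be as above, and let $(N,\h)$ be a simply-connected symmetric space of noncompact or Euclidean type with $\scal_\g+\scal_\h>0$. Then the Yamabe problem on $(M\times N,\g\oplus\h)$ has $2^{\aleph_0}$ pairwise nonhomothetic solutions with positive scalar curvature.
\end{mainthm}

In the Euclidean and rank one cases this is classical ODE analysis, cf.\ \cite{schoen}. We only add the observation that higher rank reduces to the same ODE as the cylinder.

The conformal factors in Theorems~\ref{thm:A} and \ref{thm:C} are functions on $N$ made of infinitely many spikes. For closed $N$, solutions with a fixed finite number of spikes were found in \cite{petean,rey-ruiz,ruiz-vazquez}. We use the max-min scheme of Cerami, Passaseo, and Solimini \cite{cps1,cps2}: minimize the energy with the positions of the spikes fixed, then maximize over the positions. Estimates that are uniform in the number of spikes also appear in Lin, Ni, and Wei \cite{lnw} and in Ao and Wei \cite{ao-wei}. In \cite{ao-wei,cps1,cps2}, the spikes are held in place by a potential on $\R^d$ that decreases slowly to its limit at infinity. Here there is no such potential, and completeness requires the spikes to fill $N$ without large gaps. We achieve this by also maximizing over the \emph{number} of spikes, charging a price $\mu$ for each, like a chemical potential in statistical mechanics. As $\mu$ increases to a critical value, the gaps remain bounded but their size diverges, which proves Theorem~\ref{thm:C}.

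Theorem~\ref{thm:A} is proved by contradiction, in the spirit of the alternatives used by S\'er\'e \cite{sere} and by Coti Zelati and Rabinowitz \cite{czr}. If there were few solutions, their spikes would be confined to a thin subset of $N$. We could then let $\mu$ vary along $N$ while keeping it locally constant near that subset, and so produce a continuum of solutions after all. This works unless a connected group of isometries acts cocompactly. In that case we use a continuum of cyclic quotients of $N$ instead.

Section~\ref{sec:products} reduces the problem to an equation on $N$, explains how to tell solutions apart, and proves Theorem~\ref{thm:D}. The spike construction and the proof of Theorem~\ref{thm:C} occupy Section~\ref{sec:spikes}. Theorem~\ref{thm:A}, and with it Corollary~\ref{cor:B}, is proved in Section~\ref{sec:isometries}.

\section{Yamabe problem on products}\label{sec:products}

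Let $(M^m,\g)$ be closed with constant positive scalar curvature, and let $(N^d,\h)$ be complete. Set $n=m+d$, $p=\frac{n+2}{n-2}$, and $c_n=\frac{4(n-1)}{n-2}$. For a positive function $u$ on $N$, the metric $\g_u=u^{p-1}(\g\oplus\h)$ has scalar curvature $c_n$ if and only if
\begin{equation}\label{eq:main}
-\Delta u+Vu=u^p\quad\text{on }N,
\end{equation}
where $V=(\scal_\g+\scal_\h)/c_n$. The exponent is subcritical on $N$, that is, $(d-2)p<d+2$. We denote by $\mathcal S$ the set of bounded smooth solutions of \eqref{eq:main} with $\inf u>0$. For $u\in\mathcal S$, the metric $\g_u$ is complete. Two such metrics have the same nonzero scalar curvature, so they are homothetic only if they are isometric.

We call $(N,\h,V)$ \emph{$\varepsilon$-flat} if $\mathcal K(\h)\leq\varepsilon^2$ and $|V-1|\leq\varepsilon$. In Theorems~\ref{thm:A} and \ref{thm:C}, we absorb $\lambda$ into $\h$ and rescale the product so that $\scal_\g=c_n$. Given $\varepsilon>0$, condition \eqref{eq:lambda} with $C(m,d)$ large then implies that $(N,\h,V)$ is $\varepsilon$-flat.

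\subsection{Distinguishing solutions}
Call a subset of a Riemannian manifold $Y$ \emph{essential} if its inclusion in $Y$ is not null-homotopic. Let $\ess(Y)$ be the infimum of the diameters of essential subsets. This is an isometry invariant, and $\ess(Y)\geq\inj(Y)$. Note that $0<\ess(M)<\infty$, and that $\ess(N)=\infty$ if $N$ is contractible.

\begin{lemma}\label{lem:ess}
If $a=\inf u>0$, then
\[
a^{\frac{p-1}2}\min\{\ess(M),\ess(N)\}\leq\ess(M\times N,\g_u)\leq a^{\frac{p-1}2}\,\ess(M).
\]
\end{lemma}

\begin{proof}
If $S\subset M$ is essential, then so is $S\times\{z\}$ for every $z\in N$, which gives the upper bound. If $S\subset M\times N$ is essential, then so is one of its two projections. These projections are $a^{-(p-1)/2}$-Lipschitz for $\g_u$, which gives the lower bound.
\end{proof}

The next lemma rests on a classical computation, cf.\ \cite{tm}. The subscript $0$ on a group denotes its identity component.

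\begin{lemma}\label{lem:conf}
Suppose $d\geq2$ and $|\sec_\h|<k:=\frac{\scal_\g}{m(m-1)}$. For each $u\in\mathcal S$, the functions $v\in\mathcal S$ with $\g_v$ isometric to $\g_u$ lie in countably many orbits of $\Iso(N,\h)_0$.
\end{lemma}

\begin{proof}
Let $\xi$ be a conformal vector field, $\mathcal L_\xi(\g\oplus\h)=2\sigma(\g\oplus\h)$. Use indices $a,b$ on $M$ and $i,j$ on $N$; covariant derivatives along different factors commute. Applying $\nabla_b\nabla_j$ to $\nabla_a\xi_i+\nabla_i\xi_a=0$ and symmetrizing in both pairs of indices gives
\[
\nabla_a\nabla_b\sigma\;\h_{ij}+\nabla_i\nabla_j\sigma\;\g_{ab}=0.
\]
On each copy of $M$, the tangential part of $\xi$ is conformal with factor $\sigma$. As $\scal_\g$ is constant, this implies $\Delta_\g\sigma=-mk\sigma$. Taking the trace over $a,b$ yields $\nabla_i\nabla_j\sigma=k\sigma\h_{ij}$. By the Ricci identity, wherever the $N$-gradient of $\sigma$ is nonzero, the planes in $TN$ containing it have curvature $-k$. Hence this gradient vanishes identically, and so does $\sigma$. Now $\Delta_\g\xi_i=-\nabla_i\nabla^a\xi_a=0$, so $\nabla_a\xi_i=0$ because $M$ is closed, and then $\nabla_i\xi_a=0$. Thus $\xi$ is the sum of a Killing field of $M$ and a Killing field of $N$.

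The conformal group of $M\times N$ is a Lie group with countably many components \cite[Chaps.~I, IV]{kobayashi}. By the above, its identity component is $\Iso(M,\g)_0\times\Iso(N,\h)_0$. Any isometry between $\g_u$ and $\g_v$ belongs to the conformal group, so the lemma follows.
\end{proof}

\subsection{Symmetric spaces}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Rescale so that $V=1$. We claim there is a function $\varrho$ on $N$ with $|\nabla\varrho|=1$ and $\Delta\varrho=H(\varrho)$, where $H\geq0$ (away from one point in rank one). On $\R^d$, take a coordinate, so that $H=0$. In rank one, take the distance to a point. In higher rank, the Iwasawa decomposition gives a Riemannian submersion $N\to\mathfrak a$. Pull-backs of linear functions on $\mathfrak a$ have constant Laplacian, depending linearly on the function \cite[Chap.~II, \S3]{helgason}. As $\dim\mathfrak a\geq2$, one of unit norm is harmonic, and again $H=0$.

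For $0<a<1$, solve $v''+Hv'=v-v^p$ with $v(0)=a$ and $v'(0)=0$. In rank one this is the usual initial value problem for smooth radial solutions. Let $W(v)=\frac{v^{p+1}}{p+1}-\frac{v^2}2$. The quantity $\frac12(v')^2+W(v)$ is constant if $H=0$, and nonincreasing otherwise. Hence $v$ exists globally and stays in $\{v\geq0:W(v)\leq W(a)\}$, a compact interval with left endpoint $a$. So $u=v\circ\varrho$ belongs to $\mathcal S$, and $\inf u=a$. Since $N$ is contractible, Lemma~\ref{lem:ess} shows that different values of $a$ give nonisometric metrics.
\end{proof}

\section{Multiplicity of solutions via configurations of spikes}\label{sec:spikes}

In this section, $p>1$ is any exponent with $(d-2)p<d+2$, the function $V$ is smooth, and $(N,\h,V)$ is $\varepsilon$-flat with $\varepsilon\leq\frac14$. We allow $N$ to be compact. The letters $c,C$ denote positive constants depending only on $d$ and $p$. Solutions of \eqref{eq:main} are formally critical points of
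\[
J(v)=\int_N\tfrac12\big(|\nabla v|^2+Vv^2\big)-\tfrac1{p+1}v_+^{p+1}.
\]
We write $I$ for this functional when $N=\R^d$ and $V=1$.

\subsection{The ground state}
We use the following result, see \cite{kwong,weinstein} and \cite[Chap.~4]{am}.

\begin{theorem}
The equation $-\Delta U+U=U^p$ on $\R^d$ has a positive solution $U=U(|z|)$, strictly decreasing in $|z|$ and exponentially decaying with its first two derivatives, such that
\[
Q(\phi)=\int_{\R^d}|\nabla\phi|^2+\phi^2-pU^{p-1}\phi^2
\]
is coercive on the orthogonal complement of $U,\partial_1U,\dots,\partial_dU$ in $H^1(\R^d)$.
\end{theorem}

This complement is defined by $\int\phi\,U^p=0$ and $\int\phi\,\nabla(U^p)=0$. Adding to $Q$ a large multiple of the squares of these integrals makes it coercive on all of $H^1$. This persists if $U^p$ is cut off far away. We may thus fix $r\geq1$, $K>0$, $0<\kappa\leq\frac14$, and a smooth radial nonincreasing function $\zeta\geq0$, not identically zero and compactly supported in $B_r(0)$, such that $Z=(\zeta,-\nabla\zeta)$ satisfies
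\begin{equation}\label{eq:euclid}
Q(\phi)+K\Big|\int\phi\,Z\Big|^2\geq4\kappa\|\phi\|_{H^1}^2\quad\text{for all }\phi\in H^1(\R^d).
\end{equation}
Set $e_0=I(U)$ and $b_0=\int U\zeta$. Fix $\delta>0$ so small that
\begin{equation}\label{eq:delta}
3\delta\leq U(r+3),\qquad p(U+\delta)^{p-1}\leq pU^{p-1}+\kappa.
\end{equation}
In particular $\delta^{p-1}\leq\frac14$. Define $r_1>r+3$ by $U(r_1)=\delta/2$.

\subsection{Reduced energy}
We introduce a small parameter $\tau>0$ and a large parameter $\ell\geq4r_1+4$. In this subsection, $o(1)$ denotes a quantity that tends to $0$ with $\tau+\ell^{-1}+\varepsilon\ell$, uniformly in all other data, including the number of spikes. By Rauch comparison, $\h$ is Euclidean up to a factor $1+o(1)$ in normal coordinates on balls of radius $\ell$. By Bishop comparison, balls of any radius $R$ have volume at most $CR^de^{(d-1)\varepsilon R}$.

We locate the spikes of a function $v$ as critical points of the smooth function
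\[
Av(y)=\int_N\zeta(\dist(y,z))\,v(z)\,\mathrm dz.
\]
Let $Z_y$ be the function $Z$ in normal coordinates at $y$, extended by zero. Then $\int vZ_y=(Av(y),\nabla Av(y))$. The Gram matrix of the components of $Z_y$ is close to the Euclidean one, so it is uniformly invertible. Hence $\int vZ_y$ can be changed by any vector $b$ by adding to $v$ a combination of these components with coefficients $O(|b|)$. We call this a \emph{correction} of $v$.

A \emph{configuration} is a subset $X\subset N$ whose points are at mutual distances at least $\ell$. Set $U_X=U(\dist(\cdot,X))$, with $\dist(\cdot,\emptyset)=\infty$. For finite $X$ and \emph{weights} $t\colon X\to[1-\tau,1+\tau]$, define
\begin{align*}
\HH(X,t)&=\Big\{v\in H^1(N):\int vZ_y=(t_yb_0,0)\text{ for all }y\in X\Big\},\\
\E(X,t)&=\inf\big\{J(v):v\in\HH(X,t),\ v\leq U_X+\delta\big\}.
\end{align*}
Let $\HH_X$ be the linear space parallel to $\HH(X,t)$. For a constant $C_0=C_0(d,p)\geq1$, which will be taken large enough for Lemmas~\ref{lem:min} and \ref{lem:interaction}, put
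\[
\alpha(D)=C_0^{-1}e^{-C_0D},\qquad\beta(D)=C_0\,e^{-D/C_0}.
\]
A \emph{spiked pair} $(X,u)$ consists of a configuration $X$, possibly infinite, and a continuous function $u$ on $N$, such that
\begin{gather}
\alpha(\dist(\cdot,X))\leq u\leq\beta(\dist(\cdot,X)),\label{eq:tails}\\
\nabla Au(y)=0\quad\text{and}\quad\nabla^2Au(y)\leq-C_0^{-1}\h\quad\text{for all }y\in X.\label{eq:centers}
\end{gather}

\begin{lemma}\label{lem:min}
If $\tau+\ell^{-1}+\varepsilon\ell$ is sufficiently small, then $\E(X,t)$ is attained by a function $u=u_{X,t}$ with the following properties:
\begin{enumerate}[\rm(a)]
\item $|u-U_X|\leq\delta/2$, and $(X,u)$ is a spiked pair;
\item $-\Delta u+Vu-u^p=\sum_{y\in X}\langle\Lambda_y,Z_y\rangle$ for some vectors $\Lambda_y$ with $|\Lambda_y|\leq1$.
\end{enumerate}
Furthermore, every $v\in\HH(X,t)$ with $v\leq U_X+\delta$ satisfies
\begin{equation}\label{eq:convex}
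J(v)-C\,\big\|J'(v)|_{\HH_X}\big\|^2\leq\E(X,t)\leq J(v),
\end{equation}
where the norm is dual to that of $H^1$.
\end{lemma}

\begin{proof}
\emph{Step 1: convexity.} We claim that, for all $\phi\in\HH_X$,
\begin{equation}\label{eq:coercive}
Q_X(\phi):=\int_N|\nabla\phi|^2+\big(V-p(U_X+\delta)^{p-1}\big)\phi^2\geq2\kappa\|\phi\|_{H^1}^2.
\end{equation}
For $y\in X$, choose a smooth radial cutoff $\chi_y$ supported in $B_{\ell/2}(y)$ and equal to $1$ on $B_{\ell/4}(y)$. Choose also $\chi_*$ with $\chi_*^2+\sum\chi_y^2=1$. We may arrange that these functions have gradients $O(1/\ell)$, and that the $\chi_y$ have second derivatives $O(1/\ell^2)$ in normal coordinates. Then
\[
Q_X(\phi)\geq Q_X(\chi_*\phi)+\sum_yQ_X(\chi_y\phi)-C\ell^{-2}\|\phi\|^2_{L^2}.
\]
For each of these cutoffs $\chi$ we have $Q_X(\chi\phi)\geq(3\kappa-o(1))\|\chi\phi\|^2_{H^1}$. For $\chi_y$ this follows from \eqref{eq:euclid}, \eqref{eq:delta}, and $\int\chi_y\phi Z_y=0$. For $\chi_*$ it follows from \eqref{eq:delta}, since $U_X=o(1)$ on its support. As $\sum_\chi\|\chi\phi\|_{H^1}^2\geq\|\phi\|_{H^1}^2$, the claim follows.

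Let $J_X$ be the functional obtained from $J$ by replacing the nonlinearity $s_+^p$ with
\[
f(z,s)=\int_0^sp\min\{\sigma_+,U_X(z)+\delta\}^{p-1}\,\mathrm d\sigma.
\]
Then $J_X(v)=J(v)$ and $J_X'(v)=J'(v)$ whenever $v\leq U_X+\delta$. Also $0\leq\partial_sf\leq p(U_X+\delta)^{p-1}$. By \eqref{eq:coercive},
\[
J_X(v+\phi)\geq J_X(v)+J_X'(v)\phi+\kappa\|\phi\|_{H^1}^2\quad\text{for }\phi\in\HH_X.
\]
So $J_X$ has a unique minimizer $u$ on $\HH(X,t)$, and $J_X'(u)=\sum\langle\Lambda_y,Z_y\rangle$ for some multipliers $\Lambda_y$. Once we show $u\leq U_X+\delta$, it follows that $\E(X,t)=J(u)$ and that \eqref{eq:convex} holds.

\emph{Step 2: uniform closeness.} Let $w\in\HH(X,t)$ be the correction of $\sum_yt_y\chi_yU_y$; its coefficients are $O(\varepsilon)$. Then $w-U_X=o(1)$ uniformly. In normal coordinates on $B_{\ell/2}(y)$, the function $w$ is compactly supported and $o(1)$-close to $U$ in $C^2$. Comparing with the Euclidean equation for $U$ gives
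\[
J_X'(w)\psi=\int_Nf_0\psi+\langle f_1,\nabla\psi\rangle,\qquad\|f_0\|_\infty+\|f_1\|_\infty=o(1).
\]
Therefore $\phi=u-w\in\HH_X$ is a weak solution of
\begin{equation}\label{eq:phi}
-\Delta\phi+(V-q)\phi=-f_0+\operatorname{div}f_1+\sum_y\langle\Lambda_y,Z_y\rangle,
\end{equation}
for some function $q$ with $0\leq q\leq p(U_X+\delta)^{p-1}$.

Let $\pi\colon N\to N$ be the identity outside the balls $B_{2r}(y)$, $y\in X$, and be given by $z\mapsto2(|z|-r)_+\,z/|z|$ in normal coordinates on each of them. This map is $3$-Lipschitz and moves points by at most $r$. Fix $z_1\in N$ and set
\[
\omega=\exp\big(-\tfrac13\sqrt\kappa\,\dist(z_1,\pi(\cdot))\big).
\]
Then $|\nabla\omega|^2\leq\kappa\omega^2$, and $\|\omega\|_{L^2}\leq C$ for small $\varepsilon$ by the volume bound. Since $\omega$ is constant on each $B_r(y)$, both $\omega\phi$ and $\omega^2\phi$ lie in $\HH_X$. Testing \eqref{eq:phi} with $\omega^2\phi$ and using \eqref{eq:coercive}, we obtain
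\[
\kappa\|\omega\phi\|_{H^1}^2\leq Q_X(\omega\phi)-\int|\nabla\omega|^2\phi^2\leq o(1)\,\|\omega\|_{L^2}\|\omega\phi\|_{H^1}.
\]
Thus $\|\phi\|_{H^1(B_r(z_1))}=o(1)$ for every $z_1$. Testing \eqref{eq:phi} with the components of $Z_y$ now gives $\Lambda_y=o(1)$. The local boundedness estimate \cite[Thm.~8.17]{gt} then gives $\|\phi\|_\infty=o(1)$. Hence $\|u-U_X\|_\infty=o(1)$, and we may assume this is at most $\delta/2$.

By Hessian comparison, for $y\in X$,
\[
\nabla^2Au(y)=\int_{\R^d}U\,\nabla^2\zeta+o(1)=-\Big(\frac1d\int_{\R^d}\langle\nabla U,\nabla\zeta\rangle\Big)\h+o(1).
\]
The last integral is positive, because $U$ is strictly decreasing and $\zeta$ is nonincreasing and nonconstant. This proves \eqref{eq:centers}.

\emph{Step 3: tails.} Within distance $r+3$ of $X$ we have $u\geq2\delta$. So $u_-\in\HH_X$, and $J'(u)u_-=0$ gives $u\geq0$. This completes the proof of (b). At distance more than $r$ from $X$, the function $u$ solves $\Delta u=(V-u^{p-1})u$, a linear equation with bounded potential. The Harnack inequality \cite[Thm.~8.20]{gt}, iterated along a shortest geodesic to $X$, gives the lower bound in \eqref{eq:tails}.

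Where $\dist(\cdot,X)\geq r_1$, we have $u\leq\delta$ and hence $\Delta u\geq u/2$. On a unit ball $B_1(z)$ in this region, $\Psi=6d+\dist(z,\cdot)^2$ satisfies $\Delta\Psi\leq3d\leq\Psi/2$. The maximum principle yields $u(z)\leq\frac{6d}{6d+1}\sup_{B_1(z)}u$. Iterating, we get $u\leq Ce^{-c\dist(\cdot,X)}$.
\end{proof}

The function $\E$ is upper semicontinuous on weighted configurations of a given cardinality. Indeed, if $(X',t')$ is close to $(X,t)$, then a small correction of $u_{X,t}$ lies in $\HH(X',t')$ and remains below $U_{X'}+\delta$. Consequently
\[
F(y)=\max_{|s-1|\leq\tau}\E(\{y\},s)
\]
is well defined and upper semicontinuous on $N$.

\subsection{Interaction of spikes}
Adding a spike always raises $\E$ by less than the energy of that spike alone. The defect is controlled from both sides by the distance to the other spikes.

\begin{lemma}\label{lem:interaction}
Under the hypothesis of Lemma~\ref{lem:min}, let $y\in N$ have weight $s$, and suppose $D=\dist(y,X)\geq\ell$. Then
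\[
\alpha(D)\leq\E(X,t)+\E(\{y\},s)-\E\big(X\cup\{y\},(t,s)\big)\leq\beta(D).
\]
\end{lemma}

\begin{proof}
We may assume $X\neq\emptyset$. Let $u_1=u_{X,t}$ and $u_2=u_{\{y\},s}$. Within distance $r$ of $X$ we have $u_1\geq2\delta>u_2$, and the reverse holds on $B_r(y)$. Thus $\max\{u_1,u_2\}$ is a competitor for $\E(X\cup\{y\},(t,s))$. The function $v=\min\{u_1,u_2\}$ satisfies $0\leq v\leq\delta$, so by \eqref{eq:tails},
\[
J(u_1)+J(u_2)-J(\max\{u_1,u_2\})=J(v)\geq\frac14\int_Nv^2\geq\frac14\int_{B_1(y)}u_1^2\geq ce^{-CD}.
\]

For the upper bound, let $u=u_{X\cup\{y\},(t,s)}$. Let $\chi$ be a $1$-Lipschitz cutoff equal to $1$ on $B_{D/2-1}(y)$ and to $0$ outside $B_{D/2}(y)$. On the support of $\chi$ we have $U_{X\cup\{y\}}=U_y$, and on that of $1-\chi$ we have $U_y\leq\delta/2$. By Lemma~\ref{lem:min}(a), $\chi u$ and $(1-\chi)u$ are competitors for $\E(\{y\},s)$ and $\E(X,t)$, respectively. With $S=B_{D/2}(y)\setminus B_{D/2-1}(y)$,
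\[
J(\chi u)+J((1-\chi)u)-J(u)\leq C\int_S|\nabla u|^2+u^2.
\]
On the $1$-neighborhood of $S$, the function $u$ is subharmonic and at most $Ce^{-cD}$. By the Caccioppoli inequality and the volume bound, the right-hand side is at most $Ce^{-cD}$ for small $\varepsilon$, with a smaller $c$.
\end{proof}

We now fix the parameters, in terms of $d$ and $p$ only. First fix $\tau$ and $\ell$ so that the above lemmas hold for all small $\varepsilon$. Since $s\mapsto I(sU)$ has a strict maximum at $s=1$, we can then fix $0<\theta<1$ with
\begin{equation}\label{eq:theta}
3\theta<\alpha(\ell),\qquad I((1\pm\tau)U)\leq e_0-4\theta.
\end{equation}
Given $y$ and $s$, cut off $sU_y$ at radius $\varepsilon^{-1/2}$ and correct it to a function $w\in\HH(\{y\},s)$. As $\varepsilon\to0$, we have $J(w)\to I(sU)$, and $\|J'(w)\|\to0$ if $s=1$, uniformly in $N$, $V$, $y$, and $s$. By \eqref{eq:convex}, there is $\varepsilon_0=\varepsilon_0(d,p)>0$ such that, for $\varepsilon\leq\varepsilon_0$ and all $y\in N$,
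\begin{equation}\label{eq:F}
|F(y)-e_0|\leq\theta,\qquad\E(\{y\},1\pm\tau)\leq e_0-3\theta.
\end{equation}
From now on, $\varepsilon\leq\varepsilon_0$.

\subsection{Maximizing configurations}
For a Lipschitz function $\mu$, let $\Lip_y\mu$ be the limit as $\rho\to0$ of its Lipschitz constant on $B_\rho(y)$. This is upper semicontinuous in $y$.

\begin{proposition}\label{prop:max}
For every Lipschitz function $\mu\colon N\to[e_0-2\theta,\infty)$, there is a spiked pair $(X,u)$ such that:
\begin{enumerate}[\rm(i)]
\item $|{-\Delta u}+Vu-u^p|\leq C\sup_{y\in X}\Lip_y\mu$, in the sense of distributions;
\item $F(y)-\mu(y)\geq\alpha(\dist(y,y'))$ for all distinct $y,y'\in X$;
\item $F(z)-\mu(z)\leq\beta(\dist(z,X))$ for all $z\in N$.
\end{enumerate}
In particular, if $\mu$ is constant near each point of $X$, then $u$ is a smooth solution of \eqref{eq:main}.
\end{proposition}

\begin{proof}
Fix $z_0\in N$ and $R>r$. Among all weighted configurations in $\overline B_R(z_0)$, of any cardinality, choose $(X,t)$ that maximizes
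\[
\E(X,t)-\sum_{y\in X}\mu(y).
\]
This is possible because the cardinality is bounded and $\E$ is upper semicontinuous. Let $u=u_{X,t}$.

Deleting a point $y\in X$ cannot increase this quantity. By Lemma~\ref{lem:interaction},
\[
\E(\{y\},t_y)-\mu(y)\geq\alpha\big(\dist(y,X\setminus\{y\})\big)\geq0.
\]
This gives (ii). By \eqref{eq:theta} and \eqref{eq:F}, it also shows that $|t_y-1|<\tau$ and that the mutual distances in $X$ are strictly larger than $\ell$. Inserting a point cannot increase the quantity either. This gives (iii) for all $z\in\overline B_R(z_0)$ with $\dist(z,X)\geq\ell$. If $\dist(z,X)<\ell$, then (iii) holds because $F-\mu\leq3\theta<\beta(\ell)$.

Let $\psi\in C_c^\infty(B_{R-r}(z_0))$ and $u_\sigma=u+\sigma\psi$. By \eqref{eq:centers} and the implicit function theorem, each $y\in X$ continues smoothly to a critical point $y_\sigma$ of $Au_\sigma$, with
\[
\Big|\frac{\mathrm dy_\sigma}{\mathrm d\sigma}\Big|_{\sigma=0}\leq C|\nabla A\psi(y)|\leq C\int_{B_r(y)}|\psi|.
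\]
Points on $\partial B_R(z_0)$ do not move. Give $y_\sigma$ the weight $Au_\sigma(y_\sigma)/b_0$. For small $|\sigma|$, the strict inequalities above show that this defines a weighted configuration $(X_\sigma,t_\sigma)$ in $\overline B_R(z_0)$. Moreover, $u_\sigma\in\HH(X_\sigma,t_\sigma)$ and $u_\sigma\leq U_{X_\sigma}+\delta$.

By Lemma~\ref{lem:min}(b), $J'(u_\sigma)$ differs by $O(\sigma)$ in $H^{-1}$ from a linear combination of the components of the $Z_{y_\sigma}$. Its restriction to $\HH_{X_\sigma}$ is therefore $O(\sigma)$. From \eqref{eq:convex} and maximality,
\[
J(u_\sigma)-O(\sigma^2)\leq\E(X_\sigma,t_\sigma)\leq J(u)+\sum_{y\in X}\big(\mu(y_\sigma)-\mu(y)\big).
\]
Letting $\sigma\to0$ from both sides, we conclude that
\begin{equation}\label{eq:force}
|J'(u)\psi|\leq C\sum_{y\in X}\Lip_y\mu\int_{B_r(y)}|\psi|.
\end{equation}

Finally, let $R\to\infty$. The functions $u$ and $\Delta u$ are uniformly bounded. Along a subsequence, the functions converge in $C^1_{\rm loc}$ and the configurations converge locally. The limit is a spiked pair. Properties (ii), (iii), and \eqref{eq:force} pass to the limit, because $F$ and $\Lip_y\mu$ are upper semicontinuous in $y$. As the balls $B_r(y)$ are disjoint, \eqref{eq:force} implies (i).
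\end{proof}

\begin{lemma}\label{lem:gap}
Let $N$ be noncompact and $(X,u)$ be as in Proposition~\ref{prop:max}. If $F-\mu<\alpha(2D)$ on a ball $B_D(z)$, then $u\leq\beta(D)$ at some point of $\overline B_{2D}(z)$.
\end{lemma}

\begin{proof}
By \eqref{eq:tails}, it suffices to find a point of $\overline B_{2D}(z)$ at distance at least $D$ from $X$. If $B_D(z)$ misses $X$, take $z$. Otherwise it contains some $y\in X$, which by (ii) is at distance more than $2D$ from the rest of $X$. In this case, take any point at distance $D$ from $y$.
\end{proof}

\subsection{Multiplicity of solutions}
The following statement about \eqref{eq:main} requires no condition on $V$ at infinity.

\begin{theorem}\label{thm:seq}
If $N$ is noncompact and $(N,\h,V)$ is $\varepsilon_0$-flat, then there is a sequence $u_j\in\mathcal S$ with $C_0^{-1}\leq\sup u_j\leq C_0$ and $\inf u_j\to0$.
\end{theorem}

\begin{proof}
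Define the critical price
\[
\mu_*=\sup_{R>0}\ \inf_{z\in N}\ \sup_{B_R(z)}F.
\]
By \eqref{eq:F}, $|\mu_*-e_0|\leq\theta$. Given $j\in\N$, choose $0<\eta\leq\theta$ with $2\eta<\alpha(2j)$. Let $(X,u_j)$ be given by Proposition~\ref{prop:max} for the constant $\mu=\mu_*-\eta$. Then $u_j$ solves \eqref{eq:main}.

For some $R$, every ball of radius $R$ contains a point where $F-\mu>\eta/2$. By (iii), $\dist(\cdot,X)$ is bounded. By \eqref{eq:tails}, $u_j\in\mathcal S$ and $\sup u_j$ lies in the stated range. On the other hand, some ball of radius $j$ has $F\leq\mu_*+\eta$ throughout. Lemma~\ref{lem:gap} gives $\inf u_j\leq\beta(j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Choose $C(m,d)$ so that, after the rescaling in Section~\ref{sec:products}, $(N,\h,V)$ is $\varepsilon_0$-flat. The metrics $\g_{u_j}$ given by Theorem~\ref{thm:seq} are complete and have scalar curvature $c_n$. By Lemma~\ref{lem:ess}, the numbers $\ess(M\times N,\g_{u_j})$ are positive and tend to $0$. Hence a subsequence of these metrics is pairwise nonhomothetic.
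\end{proof}

\begin{remark}\label{rem:aperiodic}
Suppose $N=\widetilde\Sigma$, where $\pi_1(\Sigma)$ is infinite with finite profinite completion. Then $\pi_1(\Sigma)$ has a smallest subgroup of finite index, so all functions invariant under a finite index subgroup descend to one closed manifold. By the Harnack inequality on that manifold, only finitely many of the $u_j$ can have this invariance.
\end{remark}

\section{Multiplicity of solutions via isometries}\label{sec:isometries}

We keep the setting of Section~\ref{sec:spikes}. Recall that $G=\Iso(N,\h)$ is a Lie group with countably many components, and that it acts properly on $N$. If $V$ is $G$-invariant, then so are $F$, the set $\mathcal S$, and the class of spiked pairs. Our goal is the following:

\begin{theorem}\label{thm:orbits}
Suppose that $N$ is noncompact, $(N,\h,V)$ is $\varepsilon_0$-flat, and $G$ acts cocompactly and preserves $V$. Then $\mathcal S$ consists of $2^{\aleph_0}$ orbits of $G$.
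\end{theorem}

Assume, to the contrary, that $\mathcal S$ consists of fewer than $2^{\aleph_0}$ orbits of $G$. Since $G/G_0$ is countable, the same is true for $G_0$. Fix $z_0\in N$, and fix $R_0$ such that every open ball of radius $R_0$ meets every $G$-orbit. We consider two cases.

\subsection{The identity component is not cocompact}\label{subsec:case1}
The function $F$ is invariant and upper semicontinuous, so it attains its maximum $\mu_*$ in every ball of radius $R_0$. Choose successively $D_0$, $D_1$, and $0<\eta<\theta$ such that
\[
\beta(D_0-R_0)<\theta,\qquad\beta(D_1)<\alpha(D_0),\qquad\eta<\alpha(2D_1).
\]
Set $\mu_0=\mu_*-\theta$ and $\mu_1=\mu_*-\eta$. Let $\mu\colon N\to[\mu_0,\mu_1]$ be Lipschitz, and let $(X,u)$ be given by Proposition~\ref{prop:max}. From (iii), \eqref{eq:tails}, and Lemma~\ref{lem:gap}, we have:
\begin{enumerate}[(1)]
\item $\dist(\cdot,X)\leq D$, for a constant $D$ independent of $\mu$;
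\item if $\mu=\mu_0$ on $B_{R_0}(z)$, then $u(z)\geq\alpha(D_0)$;
\item if $\mu=\mu_1$ on $B_{D_1}(z)$, then $u<\alpha(D_0)$ somewhere in $\overline B_{2D_1}(z)$.
\end{enumerate}

For $\sigma\geq0$, let $\mathcal P_\sigma$ be the $G$-invariant set of spiked pairs with $\dist(\cdot,X)\leq D$ and $|{-\Delta u}+Vu-u^p|\leq\sigma$. Let $\mathcal O$ be the set of $G_0$-orbits contained in $Gz_0$. They are closed, and $G$ permutes them transitively. By properness and cocompactness, a uniformly bounded number of them meet any ball of radius $R_0+3$. Let $\varphi=\dist(\cdot,G_0z_0)$. This function is $G_0$-invariant, and it is unbounded in the present case.

\begin{lemma}\label{lem:wall}
There are $a\in(R_0,R_0+1)$ and $\sigma\in(0,1)$ such that
\[
|\dist(y,O)-a|>\sigma\quad\text{for all }(X,u)\in\mathcal P_\sigma,\ y\in X,\ O\in\mathcal O.
\]
\end{lemma}

\begin{proof}
If $(X,u)\in\mathcal P_0$, then $u\in\mathcal S$, and $X$ consists of nondegenerate critical points of $Au$. The values of $\varphi$ at the nondegenerate critical points of $Au$ form a countable set, which depends only on the $G_0$-orbit of $u$. By our assumption, some $a\in(R_0,R_0+1)$ belongs to none of these sets.

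If no $\sigma$ works for this $a$, there are $\sigma_j\to0$, $(X_j,u_j)\in\mathcal P_{\sigma_j}$, $y_j\in X_j$, and $O_j\in\mathcal O$ with $\dist(y_j,O_j)\to a$. Applying isometries, we may assume that $O_j=G_0z_0$ and that $y_j$ is bounded. By elliptic estimates, a subsequence converges to a pair $(X,u)\in\mathcal P_0$ and a point $y\in X$ with $\varphi(y)=a$. This contradicts the choice of $a$.
\end{proof}

Let $\chi$ equal $1$ on $[0,a]$, vanish on $[a+\sigma,\infty)$, and be affine in between. Set $\psi_O=\chi(\dist(\cdot,O))$, so that $\sum_O\psi_O\geq1$. Take $L>4(2R_0+2D_1+3)$. Given a sequence $\iota=(\iota_j)_{j\geq0}$ of zeros and ones, let $\nu_\iota\colon[0,\infty)\to[\mu_0,\mu_1]$ equal $\mu_{\iota_j}$ on $[2jL,(2j+1)L]$ and be affine on the remaining intervals. Define
\[
\mu=\frac{\sum_O\nu_\iota(\varphi(O))\,\psi_O}{\sum_O\psi_O}.
\]
The function $\nu_\iota$ is $1/L$-Lipschitz, and $|\varphi-\varphi(O)|\leq R_0+2$ on the support of $\psi_O$. So the coefficients that contribute near any point differ from one another by $O(1/L)$. It follows that $\Lip_z\mu\leq C'/L$ for all $z$, with $C'$ independent of $L$ and $\iota$.

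Fix $L$ so large that, by (1) and Proposition~\ref{prop:max}(i), the pair $(X_\iota,u_\iota)$ associated with $\mu$ lies in $\mathcal P_\sigma$ for every $\iota$. By Lemma~\ref{lem:wall}, the functions $\psi_O$ are then constant near each point of $X_\iota$, and hence so is $\mu$. Using Proposition~\ref{prop:max}(i) a second time, we find that $u_\iota$ is an exact solution, so $u_\iota\in\mathcal S$.

The sets $\Omega_j=\{|\varphi-(2j+\frac12)L|\leq L/4\}$ are $G_0$-invariant, and $\mu=\mu_{\iota_j}$ on the $(R_0+2D_1)$-neighborhood of $\Omega_j$. If $\iota_j=0$, then $u_\iota\geq\alpha(D_0)$ on $\Omega_j$ by (2). If $\iota_j=1$, then this fails, by (3) applied at a point with $\varphi=(2j+\frac12)L$. Thus the $G_0$-orbit of $u_\iota$ determines $\iota$. This gives $2^{\aleph_0}$ orbits, a contradiction.

\subsection{The identity component is cocompact}
The \emph{translation length} of $\gamma\in G$ is
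\[
\tl(\gamma)=\lim_{k\to\infty}\frac{\dist(z,\gamma^kz)}k.
\]
It is independent of $z$ and invariant under conjugation, and $\dist(z,\gamma z)\geq\tl(\gamma)$ for all $z$. Along a one-parameter subgroup, $\tl(\gamma_s)=|s|\tl(\gamma_1)$.

\begin{lemma}\label{lem:translation}
There is a one-parameter subgroup $\gamma_s$ of $G_0$ with $\tl(\gamma_1)>0$.
\end{lemma}

\begin{proof}
Let $H\subset G$ be a closed subgroup acting cocompactly. Subdividing a geodesic shows that each $\gamma\in H$ is a product of at most $2+\dist(z_0,\gamma z_0)$ elements of a fixed compact subset of $H$. Any continuous subadditive function $\nu$ on $H$ therefore satisfies $\nu(\gamma)\leq C'(1+\dist(z_0,\gamma z_0))$. It suffices to find such $H$ and $\nu$, with $\nu$ growing linearly along a one-parameter subgroup.

If a Levi subalgebra of the Lie algebra of $G_0$ is not compact, it contains an element $\xi$ such that $\operatorname{ad}\xi$ has a positive real eigenvalue. Take $H=G_0$, $\nu=\log\|\operatorname{Ad}\|$, and $\gamma_s=\exp s\xi$.

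Otherwise, the quotient of $G_0$ by its radical is compact, so the radical acts cocompactly. The closures of the terms of its derived series are connected and end with the trivial group. Let $H$ be the last of them that acts cocompactly. Then $H/\overline{[H,H]}$ is a noncompact connected abelian Lie group. Hence there is a continuous surjective homomorphism $H\to\R$, and we take $\nu$ to be its absolute value.
\end{proof}

Normalize $\tl(\gamma_1)=1$. For $s\geq2/\varepsilon_0$, every nontrivial power of $\gamma_s$ moves every point by at least $2/\varepsilon_0$. The quotient $N/\langle\gamma_s\rangle$ is therefore an $\varepsilon_0$-flat manifold. Apply Proposition~\ref{prop:max} to it with $\mu=e_0-2\theta$. Since $F-\mu\geq\theta$ by \eqref{eq:F}, the distance to the resulting configuration is bounded. Lifting to $N$, we obtain $u_s\in\mathcal S$, invariant under $\gamma_s$, such that $Au_s$ has a nondegenerate critical point $y$.

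The stabilizer $H_s\subset G$ of $u_s$ is a closed subgroup, so it has countably many components. It permutes the nondegenerate critical points of $Au_s$. These are isolated, so the identity component of $H_s$ fixes each of them. Thus, for $\gamma\in H_s$, the points $\gamma^ky$ depend only on the component of $\gamma$, and so does $\tl(\gamma)$. It follows that $\tl(H_s)$ is a countable set. This set depends only on the $G$-orbit of $u_s$, and it contains $s$. By our assumption, $[2/\varepsilon_0,\infty)$ is covered by fewer than $2^{\aleph_0}$ countable sets, which is impossible. This completes the proof of Theorem~\ref{thm:orbits}.\qed

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If $d=1$, then $N=\R$ and Theorem~\ref{thm:D} applies. If $d\geq2$, choose $C(m,d)$ so that, after the rescaling in Section~\ref{sec:products}, $(N,\h,V)$ is $\varepsilon_0$-flat and $|\sec_\h|<\frac{c_n}{m(m-1)}$. The potential $V=1+\scal_\h/c_n$ is $G$-invariant, so $\mathcal S$ consists of $2^{\aleph_0}$ orbits by Theorem~\ref{thm:orbits}. By Lemma~\ref{lem:conf}, each homothety class of metrics $\g_u$, $u\in\mathcal S$, accounts for only countably many of these orbits. Hence there are $2^{\aleph_0}$ homothety classes.
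\end{proof}

Corollary~\ref{cor:B} is the case $N=\widetilde\Sigma$, on which $\pi_1(\Sigma)$ acts cocompactly by isometries.

\end{document}
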